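# Aiming and Evasion beyond the Two-Move Lag

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Isaacs' game of aiming and evasion. An evader moves one unit left or right in every period. A marksman watches him and fires a single shot, which lands $n$ periods later. The value $v_n$ has been known for $n\le 2$ since the 1950s, and longer lags have remained open. We show that there is a constant $C$ such that $C/(n+2)\le v_n\le C/n$ for every $n$, and that $1.14<C<1.442$. Thus the evader cannot spread himself evenly over the points he can reach, even asymptotically. Convergence and the strict gap extend to lattices of every dimension. For the three-move lag we prove that $0.28825<v_3<0.28833$, which determines the value to four decimal places.

## 1 Introduction

Unpredictable motion is one of the oldest subjects in game theory. Isaacs (1955) asked how a target should maneuver when a gunner's information about it is out of date, and how the gunner should aim. His simplest example, often called the bomber-battleship game, was an early test case for the theory of games with information lags (Scarf and Shapley (1957)).

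In this game an *evader* travels on the integers, one step per period. A *marksman* sees the whole path and chooses when and where to fire his only shot. The shot takes $n$ periods to arrive, by which time the evader can be at any of $n+1$ points. If the evader knew the firing time, he could make these points equally likely. But the marksman can wait. To reach an extreme point the evader must make a long run in one direction, and the start of such a run helps to predict its continuation.

Isaacs (1955), Dubins (1957) and Karlin (1957) solved the two-move lag, and Ferguson (1967) extended the solution to other graphs. To our knowledge, no longer lag has been solved. Washburn (1971) surveys the problem and gives bounds that the evader can enforce, including asymptotic ones. Goodson (1983) computes strategies for lags three and four. For lag three, Bram (1963) obtained $v_3\le 0.28903$, and the best bounds we know of are those of Lee and Lee (1990), $0.28648\le v_3\le 0.2883686$.[^1]

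[^1]: The results of Bram and of Lee and Lee are cited from memory. None of our proofs uses them.

The problem is closely related to the *unpredictable paths* of Benjamini, Pemantle and Peres (1998). They measure a process by the largest conditional probability of its position $n$ steps ahead, and this is the quantity that our evader minimizes. They, Häggström and Mossel (1998) and Hoffman (1998) study its order of magnitude when one process must serve all lags at once. For a single lag, their block constructions readily give the order $1/n$. They do not show whether $nv_n$ converges, or whether the evader can approach an even spread.

Our first result settles both questions. The value equals $C/n+O(1/n^2)$, where $C>1.14$. Hence, when the lag is long, the marksman's freedom to time his shot raises his hit probability by at least 14 percent. The error bound is explicit and holds at every lag.

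Our second result concerns the three-move lag. We show that $v_3=0.2883$ to four decimal places. This improves both of the bounds above and shortens the interval between them by a factor of more than twenty. The evader's bound comes from a Markov chain with seventeen states. The marksman's bound holds against all strategies, whatever their memory. We do not obtain a closed form for $v_3$ or for $C$.

## 2 The Model

Write $\xi_t=1$ if the evader's move in period $t$ is to the right, and $\xi_t=0$ otherwise. His position is determined by $S_t=\xi_1+\dots+\xi_t$. A strategy for the evader is a probability law for the sequence $(\xi_t)$.

After observing $\xi_1,\dots,\xi_t$, where $t\ge0$, the marksman either waits or fires at an integer $x$. If he fires, he wins when $S_{t+n}=x$. If he never fires, he loses. The payoff is the probability that he wins.

The *exposure* of an evader strategy at lag $n$ is

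$$\sup\ \Pr(S_{t+n}=x\mid \xi_1,\dots,\xi_t),$$

where the supremum is over all $t$, $x$ and histories of positive probability. By iterated expectations, exposure does not increase with the lag. For the same reason, we may condition on additional information when we bound it from above.

*The value as minimal exposure*

The value $v_n$ equals the least possible exposure, and this minimum is attained. The reduction is standard, and we include its proof for completeness.

If the marksman must fire by time $T$, the game is finite. Its value increases with $T$ to a limit $w$. A limit point $\mu$ of the evader's optimal strategies in these games holds the marksman to $w$ whenever his firing time is bounded. By monotone convergence it always does so. Hence $v_n=w$.

Conditional on any history of positive probability, the continuation of $\mu$ is itself an evader strategy, so the marksman's supremal payoff against it is at least $w$. He can wait $t$ periods, so the average of these payoffs over histories of length $t$ is at most $w$. Each of them therefore equals $w$, and $\mu$ has exposure at most $w$. Conversely, a strategy with exposure $v$ holds the marksman to $v$.

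*Benchmark: A known firing time*

If the firing time were announced in advance, the value would be $1/(n+1)$. This is a lower bound on $v_n$, and it is exact for $n=1$. For $n=2$ the value is $(3-\sqrt5)/2\approx0.382$, which the evader attains by repeating his last move with probability $(\sqrt5-1)/2$. We now ask how far $v_n$ lies above the benchmark at longer lags.

## 3 A Long Lag

A single constant governs the values at all lags.

**Proposition 1.** *There is a constant $C$ such that:*

*(i) For every $n\ge1$,*
$$\frac{C}{n+2}\le v_n\le\frac Cn .$$

*(ii) $C\ge(56+\sqrt{127})/59>1.14$.*

Part (i) and Proposition 2 below give $C\le 5v_3<1.442$.

Part (i) rests on two changes of scale, one that coarsens a path and one that refines it. Part (ii) reflects a conflict between two requirements of an even spread. The next displacement must have variance of order $n^2$, so each surprise in the path must have a large cumulative effect on later moves. The displacement must also have conditional mean near zero, so past surprises must have almost no net effect on it. An evader with bounded speed cannot meet both requirements.

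**Proof of part (i) of Proposition 1**

**Step 1:** *$v_n\le \ell\, v_{n\ell}$ for every $\ell\ge1$.*

Take an optimal strategy for lag $n\ell$ and put $S'_j=\lfloor S_{j\ell}/\ell\rfloor$. The increments of $S'$ lie in $\{0,1\}$, so $S'$ defines a strategy. Each value of $S'_{j+n}$ corresponds to $\ell$ values of $S_{j\ell+n\ell}$. Given $\xi_1,\dots,\xi_{j\ell}$, it therefore has probability at most $\ell v_{n\ell}$. $\square$

**Step 2:** *$v_N\le v_n/\ell$ for $N=(n+2)\ell-2$ and every $\ell\ge2$.*

Take an optimal strategy for lag $n$ and replace each move by a *run* of $\ell$ copies of it. After every $n$ runs, insert an independent *noise block* of $\ell-1$ moves, whose number of right moves is uniform on $\{0,\dots,\ell-1\}$. (Häggström and Mossel (1998) also use blocks with a random drift.) Any $n+1$ consecutive blocks consist of $n$ runs and one noise block, and have total length $(n+1)\ell-1$.

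Fix $t$. Let $B$ be the block containing move $t+N+1$, and let $r\le \ell-1$ be the number of its moves made by time $t+N$. The $n+1$ blocks that precede $B$ lie entirely after time $t$. Condition on all blocks earlier than these. If $B$ is a noise block, condition on $B$ as well and reset $r$ to zero.

Up to a known constant, $S_{t+N}$ now equals $\ell Y+Z+r\eta$. Here $Y$ is the sum of the next $n$ moves of the original strategy, $\eta$ is the move after them, and $Z$ is uniform on $\{0,\dots,\ell-1\}$ and independent of $(Y,\eta)$. For $0\le i<\ell$,

$$\Pr(\ell Y+Z+r\eta=\ell j+i)=\begin{cases}\Pr(Y=j)/\ell & \text{if } i\ge r,\\ \Pr(Y+\eta=j)/\ell&\text{if } i<r.\end{cases}$$

Both expressions are at most $v_n/\ell$, because exposure does not increase with the lag. $\square$

**Step 3:** *$nv_n$ converges, and its limit satisfies (i).*

Since $v_N$ is nonincreasing in $N$, Steps 1 and 2 imply that for every $n$,

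$$nv_n\le\liminf_{N} Nv_N\le\limsup_{N} Nv_N\le(n+2)v_n .$$

In particular $v_n\to0$. The outer terms differ by $2v_n$, so the inner terms coincide. Call their common value $C$. $\blacksquare$

**Proof of part (ii) of Proposition 1**

Put $\rho=1/C$. The benchmark gives $\rho\le1$.

**Step 1:** *There is a stationary optimal strategy.*

The strategies with exposure at most $v_n$ form a compact convex set, which is preserved by deleting the first move. A limit point of averages of shifts is therefore stationary and optimal, as in Benjamini, Pemantle and Peres (1998). Extend it to all integer times, and let $\mathcal F_t$ be generated by the moves up to time $t$. By martingale convergence, the exposure bound holds conditional on $\mathcal F_0$. $\square$

**Step 2:** *As $n\to\infty$, there are random piecewise linear functions $G$ with $G(0)=0$ and*

$$\mathbb E\int_0^\infty G'^2\le1,\qquad \mathbb E\int_0^1G^2\ge\frac{\rho^2}3-o(1),\qquad \mathbb E\int_0^1\big(G(r+1)-G(r)\big)^2dr\le(1-\rho)^2+o(1).$$

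Let $X_t=2\xi_t-1$ and $Y=X_1+\dots+X_n$. Add to $Y$ an independent variable that is uniform on $[-1,1]$. Given $\mathcal F_0$, the sum lies in $[-n-1,n+1]$ and has density at most $v_n/2$. Among such laws, a uniform law on an interval of length $2/v_n$ has the least variance. It has the most extreme mean when the interval is at an end of the range. Hence

$$\operatorname{Var}(Y\mid\mathcal F_0)\ge\frac1{3v_n^2}-\frac13,\qquad |\mathbb E(Y\mid\mathcal F_0)|\le n+1-\frac1{v_n}.\tag{1}$$

We now decompose $Y$ into innovations, as in prediction theory. (Grenander (1963) used linear prediction theory to study evasion under a mean-square criterion.) The operators $P_j=\mathbb E(\cdot\mid\mathcal F_j)-\mathbb E(\cdot\mid\mathcal F_{j-1})$ are mutually orthogonal projections in $L^2$. Put $H_j=P_1(X_1+\dots+X_j)$ and $H_0=0$. By stationarity,

$$\sum_{j\ge1}\|H_j-H_{j-1}\|^2=\sum_{j\ge1}\|P_{2-j}X_1\|^2\le1 .$$

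Stationarity also gives $\|P_jY\|=\|H_{n-j+1}\|$ for $1\le j\le n$, and $\|P_{1-j}Y\|=\|H_{n+j}-H_j\|$ for $j\ge1$. Therefore

$$\mathbb E\operatorname{Var}(Y\mid\mathcal F_0)=\sum_{j=1}^n\|H_j\|^2,\qquad \operatorname{Var}\mathbb E(Y\mid\mathcal F_0)\ge\sum_{j\ge1}\|H_{n+j}-H_j\|^2.\tag{2}$$

Set $G(j/n)=H_j/\sqrt n$ and interpolate linearly. The first claim is immediate. It gives $\|G(r)-G(r')\|^2\le|r-r'|$, so the other two integrals differ from their Riemann sums by $o(1)$. The remaining claims follow from (1) and (2). $\square$

**Step 3:** *Every piecewise linear function $G$ with $G(0)=0$ satisfies*

$$15\int_0^1G^2\le56\int_0^1\big(G(r+1)-G(r)\big)^2dr+3\int_0^2G'^2 .$$

For $r\in[0,1]$, put $U(r)=8G(r)+7G(r+1)$ and $W(r)=8G(r+1)-7G(r)$. On expanding the squares, the right-hand side minus the left-hand side is $3/113$ times

$$\int_0^1\Big(U'^2-\tfrac83U^2\Big)+\int_0^1\big(W'^2+35W^2\big).$$

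Since $8/3<\pi^2$, each integral is minimized, for given endpoints, by the solution of its Euler equation. With $\omega=\sqrt{2/3}$, the first integral is thus at least

$$\omega\cot\omega\,\big(U(1)-U(0)\big)^2-\omega\tan\omega\,\big(U(1)+U(0)\big)^2 .$$

The second is at least $\sqrt{35}\tanh(\sqrt{35}/2)\,\big(W(0)^2+W(1)^2\big)$.

We have $\omega\cot\omega>0.76$, $\omega\tan\omega<0.87$ and $\sqrt{35}\tanh(\sqrt{35}/2)>5.88$. With $x=G(1)$ and $y=G(2)$, the sum of the two integrals is at least

$$0.76(x+7y)^2-0.87(15x+7y)^2+5.88\big(64x^2+(8y-7x)^2\big)=469.45x^2-830.62xy+370.93y^2 .$$

This is nonnegative, because $415.31^2<469.45\times370.93$. $\square$

**Step 4:** *The bound on $C$.*

Take expectations in Step 3 and let $n\to\infty$. By Step 2, $5\rho^2\le56(1-\rho)^2+3$. Since $\rho\le1$, this forces $\rho\le(56-\sqrt{127})/51$, which is the claim. $\blacksquare$

## 4 A Three-Move Lag

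We now take $n=3$ and describe the evader's strategy by a Markov chain. He has a heading, left or right, and a private state $i$. With probability $p_i$ he keeps his heading, and otherwise he reverses it. He then moves one step and updates his state.

**Proposition 2.** *Let $n=3$. Then:*

*(i) Every evader strategy has exposure greater than $0.28825$.*

*(ii) The chain in Table 1 has exposure less than $0.28833$, from any initial state.*

*Consequently, $0.28825<v_3<0.28833$.*

**Table 1.** An entry "$j,k\ (w)$" means that the next state is $k$ with probability $w$, and $j$ otherwise. $F_j$ is the probability, rounded to six places, that exactly $j$ of the next three moves are along the current heading.

| $i$ | $p_i$ | After keeping | After reversing | $F_3$ | $F_2$ | $F_1$ | $F_0$ |
|---|---|---|---|---|---|---|---|
| 1 | .694 | 8 | 2 | .288326 | .288326 | .288326 | .135022 |
| 2 | .655823 | 12, 13 (.7049) | 3 | .288326 | .288310 | .277730 | .145634 |
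| 3 | .680043 | 14, 8 (.4172) | 4 | .288326 | .288326 | .288326 | .135022 |
| 4 | .6332 | 12, 13 (.437) | 7, 5 (.6251) | .278991 | .288225 | .281256 | .151527 |
| 5 | .6605 | 12, 14 (.62) | 6 | .287107 | .288327 | .288316 | .136250 |
| 6 | .6117 | 12 | 7 | .270481 | .288325 | .287672 | .153521 |
| 7 | .6011 | 12, 13 (.0698) | 7 | .265643 | .288326 | .288319 | .157712 |
| 8 | .607652 | 9 | 1 | .265508 | .288326 | .280709 | .165457 |
| 9 | .683706 | 16 | 10 | .288326 | .288326 | .288326 | .135022 |
| 10 | .689684 | 17 | 11 | .288325 | .288327 | .288326 | .135022 |
| 11 | .654103 | 12, 13 (.3842) | 7, 5 (.7572) | .288326 | .288326 | .279159 | .144189 |
| 12 | .656083 | 12, 13 (.7535) | 1 | .288326 | .288326 | .278315 | .145033 |
| 13 | .67982 | 15 | 1 | .288325 | .288327 | .288325 | .135023 |
| 14 | .632647 | 13 | 1 | .277465 | .288326 | .279293 | .154917 |
| 15 | .645138 | 12, 13 (.0559) | 1 | .285137 | .277829 | .287385 | .149649 |
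| 16 | .639077 | 12, 13 (.1597) | 1 | .282219 | .278436 | .287140 | .152205 |
| 17 | .618962 | 12, 13 (.8143) | 1 | .271877 | .284123 | .283313 | .160688 |

The evader is most persistent in state 1, which he usually enters when he reverses after keeping his heading. From there he equalizes three of his four destinations, and gives the remaining probability to the one farthest behind him.

The proof of part (i) shows that he cannot do much better. A very persistent evader leaves too little probability for the rear destination. A cap on persistence, in turn, restricts what he can do after a reversal, and this leads to a lower cap. Eventually the cap is too low to sustain long runs.

**Proof of part (i) of Proposition 2**

Put $v=0.28825$, $u=1-2v$ and $s=1-3v$. Suppose that the set $K$ of strategies with exposure at most $v$ is nonempty. It is closed under mirror reflection and under passing to continuations.

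For a member of $K$, use the following notation.

- $p$ is the probability that the first move is right, and $\bar p=1-p$.
- $a$ and $d$ are the probabilities that the first two moves are both right and both left, and $b=1-a-d$.
- $F_j$ is the probability of exactly $j$ right moves among the first three.

The $F_j$ sum to one and are at most $v$. Hence each is at least $s$, any two sum to at least $u$, and $0<p<1$.

Let $y\in K$ be the continuation after a right move. Let $z\in K$ be the mirror image of the continuation after a left move. Subscripts denote their statistics. With $e=\bar p\,d_z$,

$$a=p\,p_y,\qquad d=\bar p\,p_z,\qquad F_3=p\,a_y,\qquad F_2=p\,b_y+e,\qquad F_0=\bar p\,a_z.\tag{3}$$

An inequality that holds throughout $K$ can be *applied to $y$* and multiplied by $p$. This replaces $(1,p,a,b)$ by $(p,a,F_3,F_2-e)$. It can also be *applied to $z$* and multiplied by $\bar p$. This replaces $(1,p,a,d)$ by $(\bar p,d,F_0,e)$.

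Call a pair $(m,\delta)$ *valid* if $p\le m$ and $d\ge\delta$ throughout $K$. By reflection, we then also have $\bar p\le m$ and $a\ge\delta$. Steps 1–4 start from a valid pair and produce a better one. They use the following conditions on the constants they define, which hold for every pair in Step 5:

$$h,\tau,\tau'>0,\qquad \theta,\theta'\in(0,m),\qquad k,k',k^*\in(0,1).\tag{4}$$

**Step 1:** *First consequences of a valid pair.*

Write $\bar m=1-m$. By (3), $d\le m\bar p$, which is equivalent to

$$b\ge\bar m+mp-a.\tag{5}$$

Applying (5) to $y$ gives

$$ma+\bar mp+e\le F_2+F_3\le2v.\tag{6}$$

Define

$$g=\frac{2v-\delta}m,\qquad h=\frac{\bar m-\delta}m,\qquad \sigma=m+h,\qquad\tau=g-\bar m .$$

Since $e\ge\delta\bar p$, inequality (6) gives $a\le g-hp$. By (5), $b\ge\sigma p-\tau$. Applying this to $y$ gives

$$\sigma a-\tau p+e\le v,\tag{7}$$

and hence $\sigma a\le v-\delta+(\delta+\tau)p$. Use the last inequality to eliminate $p$ from (5):

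$$b\ge c+\theta a,\qquad\text{where}\quad c=\bar m-\frac{m(v-\delta)}{\delta+\tau},\quad\theta=\frac{m\sigma}{\delta+\tau}-1.\tag{8}$$

Our two upper bounds on $a$ are linear in $p$, with slopes $-h$ and $m/(1+\theta)$. They cross at

$$p^*=\frac{\sigma g-v+\delta}{\delta+\tau+\sigma h},\qquad a^*=g-hp^* .$$

Therefore

$$a\le a^*+\beta(p-p^*)\qquad\text{for every }\beta\in[0,m/(1+\theta)].\tag{9}$$

In particular $s\le F_0\le\bar pa^*$, so $p\le m_1:=1-s/a^*$. Then $a\le m_1p$ by (3), and applying this to $z$ gives $s\le m_1d$. Thus $(m_1,s/m_1)$ is valid. $\square$

Call $(I,k)$ a *floor* if $d\ge I-kp$ throughout $K$.

**Step 2:** *Let $\lambda\in(m,1)$, and put*

$$I=\frac{v-\theta u}{1-\lambda},\qquad k=\frac{I-c}{\lambda}.$$

*If $k+\theta p^*\le\lambda$, then $(I,k)$ is a floor.*

For $\kappa\in[0,m]$, insert (9) with $\beta=(m-\kappa)/(1+\theta)$ into (5). This gives $b\ge c+\theta a+\kappa(p-p^*)$. Apply it to $y$ and use $F_3\ge u-F_0$:

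$$e-\theta F_0\le v-\theta u-cp-\kappa(a-p^*p).$$

Let $\varepsilon\ge0$ be the least number such that $d-\theta a\ge I-\lambda p-\varepsilon$ throughout $K$. Applying this to $z$ gives $e-\theta F_0\ge I\bar p-\lambda d-\varepsilon m$. The two bounds on $e-\theta F_0$ imply

$$d\ge I-kp+\frac\kappa\lambda(a-p^*p)-\frac{\varepsilon m}\lambda .$$

Taking $\kappa=\lambda\theta$ gives $d-\theta a\ge I-\lambda p-\varepsilon m/\lambda$. Since $m<\lambda$, minimality forces $\varepsilon=0$. Taking $\kappa=0$ now proves the claim. $\square$

**Step 3:** *A second lower bound on $b$.*

Any floor $(I,k)$, applied to $z$, gives $e\ge I\bar p-kd$. Insert this into (7) and (6), and apply the resulting inequalities to $z$:

$$(I+\tau)d\ge(I-v)\bar p+\sigma F_0-ke,\tag{10}$$

$$(I-\bar m)d\ge(I-2v)\bar p+mF_0-ke.\tag{11}$$

For the floor of Step 2, define

$$N=2v-I+k\bar m,\qquad Q=\max\{N,\ m(I-\bar m)\},$$

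$$J=(I-\bar m)\delta+(2v-I)\bar m-ms+k(2v-m\bar m).$$

Here $Q>0$, because $\bar m<2v$. In (11), use $F_0\ge s$ and bound $e$ by (6). After rearranging,

$$(I-\bar m)(d-\delta)+N(m-p)\ge kma-J .$$

Both $d-\delta$ and $m-p$ are nonnegative, so

$$\frac{d-\delta}m+(m-p)\ge\frac{kma-J}Q.\tag{12}$$

Now (6) says that $a\le g-hp-\bar p(d_z-\delta)/m$, and (3) says that $d=m\bar p-\bar p(m-p_z)$. Together with (12) applied to $z$, these give

$$b\ge\sigma p-\tau+\frac{kms-J\bar p}Q=\sigma'p-\tau',\qquad\text{where}\quad\sigma'=\sigma+\frac JQ,\quad\tau'=\tau+\frac{J-kms}Q .$$

Repeat the derivation of (7) and (8) from this inequality. It yields $b\ge c'+\theta'a$, where $c'$ and $\theta'$ are given by the formulas in (8) with $(\sigma',\tau')$ in place of $(\sigma,\tau)$. $\square$

**Step 4:** *A better valid pair.*

Put $v'=(1-\theta')v$. Apply the conclusion of Step 3 to $y$ and use $F_3\ge u-F_0$:

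$$e\le v'-c'p+\theta'(F_0-s).$$

Insert this into (10) and (11), for any floor with $0\le k\le1$. The terms in $F_0-s$ have nonnegative coefficients, since $k\theta'\le m\le\sigma$, so they can be dropped. Inequality (10) then says that

$$T(I,k)=\left(\frac{I-v+\sigma s-kv'}{I+\tau},\ \frac{I-v-kc'}{I+\tau}\right)$$

is again a floor. Starting from the floor of Step 2, put $(I',k')=T(I,k)$ and $(I'',k'')=T(I',k')$. Define

$$L(p)=\max\{I-kp,\ I'-k'p,\ I''-k''p\},\qquad \delta^+=\min_{0\le p\le m}L(p),\qquad k^*=\max_{0<p\le m}\frac{\bar m-L(p)}p .$$

Then $d\ge\delta^+$ throughout $K$, and $(\bar m,k^*)$ is a floor. For this floor the left-hand side of (11) vanishes, and we obtain

$$p\le m_2:=\frac{2v-\bar m-ms+k^*v'}{2v-\bar m+k^*c'} .$$

Thus $(\min\{m,m_1,m_2\},\delta^+)$ is valid. $\square$

**Step 5:** *The pair $(0.6888,\,0.211)$ is valid.*

Throughout $K$ we have $a\le F_2+F_3\le2v$. As at the end of Step 1, this gives $p\le1-s/(2v)<0.766$ and $d\ge s/0.766>0.1765$. So the first pair in Table 2 is valid.

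Each later pair comes from the row above it, with $m$ rounded up and $\delta$ rounded down. The first three rows use Step 1 alone. The others use Steps 1–4 with the listed $\lambda$, and they satisfy (4) and $k+\theta p^*\le\lambda$. Each row is a short computation in rational numbers, with the first three columns as exact inputs. The other columns are rounded intermediate values, shown to help with checking. $\square$

**Table 2.** Successive valid pairs.

| $m$ | $\delta$ | $\lambda$ | $a^*$ | $I$ | $k$ | $I'$ | $k'$ |
|---|---|---|---|---|---|---|---|
| .7660 | .1765 | – | .4756 | – | – | – | – |
| .7160 | .1888 | – | .4558 | – | – | – | – |
| .7033 | .1923 | – | .4498 | – | – | – | – |
| .6994 | .1933 | .732 | .4479 | .5166 | .5009 | .2955 | .1490 |
| .6981 | .1946 | .734 | .4468 | .5229 | .5036 | .3004 | .1535 |
| .6973 | .1960 | .735 | .4457 | .5273 | .5049 | .3040 | .1567 |
| .6966 | .1972 | .737 | .4448 | .5334 | .5084 | .3083 | .1609 |
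| .6960 | .1982 | .738 | .4440 | .5371 | .5099 | .3112 | .1636 |
| .6955 | .1990 | .738 | .4434 | .5385 | .5094 | .3127 | .1647 |
| .6949 | .1996 | .739 | .4429 | .5417 | .5110 | .3150 | .1668 |
| .6942 | .2002 | .740 | .4423 | .5449 | .5124 | .3174 | .1690 |
| .6935 | .2009 | .741 | .4417 | .5484 | .5139 | .3199 | .1712 |
| .6927 | .2016 | .742 | .4410 | .5518 | .5153 | .3225 | .1735 |
| .6919 | .2023 | .743 | .4403 | .5553 | .5167 | .3251 | .1758 |
| .6910 | .2034 | .744 | .4394 | .5595 | .5181 | .3283 | .1786 |
| .6900 | .2048 | .745 | .4382 | .5641 | .5194 | .3321 | .1820 |
| .6888 | .2065 | .747 | .4368 | .5716 | .5229 | .3381 | .1879 |
| .6888 | .2110 | – | – | – | – | – | – |

**Step 6:** *The set $K$ is empty.*

Take a member of $K$, and let $w_j>0$ be the probability that its first $j$ moves are all right. By (6), $F_3\ge ma+(\bar m-\delta)p-(v-\delta)$. Apply this to the continuation after $j$ right moves, with the pair from Step 5:

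$$w_{j+3}\ge0.6888\,w_{j+2}+0.1002\,w_{j+1}-0.07725\,w_j .$$

Put $R_j=w_{j+2}-0.0278\,w_{j+1}-0.118\,w_j$. Then

$$R_{j+1}-0.661R_j=w_{j+3}-0.6888\,w_{j+2}-0.0996242\,w_{j+1}+0.077998\,w_j\ge0 .$$

Also $R_0>0$, because $w_2=a\ge0.211$. Hence $w_{j+2}\ge0.661^jR_0$ for every $j$. On the other hand, $F_3\le v$ gives $w_{3j}\le v^j$. Since $0.661^3>0.2888>v$, these bounds contradict each other for large $j$. $\blacksquare$

**Proof of part (ii) of Proposition 2**

We may reveal the state and the heading to the marksman. It then suffices to check that $F_j<0.28833$ for every state and every $j$.

Treat the current heading as "right". Equations (3) hold with $y$ and $z$ standing for the lotteries in the third and fourth columns of Table 1, where the statistics of a lottery are the weighted averages of those of its states. The first two equations give $a$ and $d$ for every state from the listed probabilities. The other three give $F_3$, $F_2$ and $F_0$, and $F_1$ is the remainder.

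For example, state 8 has $a=0.607652\times0.683706\approx0.4154553$ and $b\approx0.3122552$. State 2 has $a\approx0.4412477$ and $d\approx0.2340552$. So in state 1,

$$F_3=0.694\,a_8\approx0.288326,\qquad F_2=0.694\,b_8+0.306\,d_2\approx0.288326,\qquad F_0=0.306\,a_2\approx0.135022 .$$

Table 1 lists the results for all seventeen states. Every entry is below $0.288328$. $\blacksquare$

## 5 Discussion

We close by relaxing two assumptions: that the evader moves on a line, and that he knows the lag.

### 5.1 Other Lattices

Suppose that the evader's steps belong to a finite set $\Sigma\subset\mathbb Z^D$ whose differences generate $\mathbb Z^D$. Let $V$ be the volume of the convex hull of $\Sigma$. The reduction to exposure is unchanged. After $n$ moves the evader lies in a region with $(V+o(1))n^D$ lattice points, so the benchmark is now $1/(Vn^D)$.

**Proposition 3.** *For every such $\Sigma$, the sequence $Vn^Dv_n$ converges to a finite limit strictly greater than one.*

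**Proof of Proposition 3**

Let $M$ bound the absolute values of the coordinates of all steps.

**Step 1:** *The limit exists.*

Each unit vector is a difference of two sums of equally many steps. So for some $q$, the sums of $q$ steps include a translate of $\{0,1\}^D$. Fix an integer $A\ge1$. Repeat the construction in Step 2 of the proof of Proposition 1(i), using noise blocks of length $qA\ell$ whose displacement is uniform on a cube of $(A\ell)^D$ points.

For a lag $N\ge(n+2qA)\ell$, the unknown part of the displacement is again $\ell Y+Z+r\eta$. A given point can be reached from at most $(A+2M+1)^D$ values of $Y$. Given $(Y,\eta)$, it has probability at most $(A\ell)^{-D}$. Hence

$$\limsup_N N^Dv_N\le\Big(1+\frac{2M+1}A\Big)^D(n+2qA)^Dv_n .$$

Let $n\to\infty$ along a sequence that attains $\liminf n^Dv_n$, and then let $A\to\infty$. $\square$

**Step 2:** *The limit exceeds one.*

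It is at least one, so suppose that it equals one. Take a stationary optimal strategy for lag $n$. Given $\mathcal F_0$, the law of the next displacement is then within $o(1)$, in total variation, of the uniform law on the lattice points of $n\operatorname{conv}\Sigma$. Its first coordinate therefore has conditional variance at least $\gamma n^2$ for some fixed $\gamma>0$. Its conditional mean is within $o(n)$ of a constant.

Define $G$ from the first coordinates of the steps, as in the proof of Proposition 1(ii). Then $\int_0^\infty\|G'\|^2\le M^2$. By (2), $\int_0^1\|G\|^2\ge\gamma-o(1)$, and the integral of $\|G(r+1)-G(r)\|^2$ over any bounded interval tends to zero. Since $\|G(r)-G(r')\|^2\le M^2|r-r'|$, it follows that $\|G(r+1)-G(r)\|\to0$ uniformly on bounded intervals.

So for each fixed integer $j\ge0$, we have $\|G(j)\|=o(1)$ and $\int_j^{j+1}\|G\|^2\ge\gamma-o(1)$. By the Cauchy–Schwarz inequality, $\int_j^{j+1}\|G'\|^2\ge\gamma-o(1)$. Summing over more than $M^2/\gamma$ values of $j$ gives a contradiction. $\blacksquare$

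### 5.2 Knowledge of the Lag

The strategies in Section 3 are tuned to the lag, because their runs last a fixed fraction of it. Some tuning is unavoidable. Benjamini, Pemantle and Peres (1998) observe that no single process on the line has exposure $O(1/n)$ at all lags $n$. Häggström and Mossel (1998) and Hoffman (1998) identify the attainable rates, which include $(\log n)^{1+\epsilon}/n$ for every $\epsilon>0$ but not $(\log n)/n$. Thus, ignorance of the firing time costs the evader a constant factor, while ignorance of the lag costs him an unbounded one.

## 6 Conclusion

The value of Isaacs' game lies between $C/(n+2)$ and $C/n$ at every lag, for a single constant $C$ that is strictly greater than one. The marksman's advantage from choosing when to fire therefore persists at long lags, on the line and on other lattices. At the three-move lag, the value is $0.2883$ to four decimal places, and a chain with seventeen states comes within $0.00008$ of it.

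The exact values of $C$ and $v_3$ remain open. So does the question of whether some finite chain is exactly optimal at the three-move lag.
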